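\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\def\norm#1{\|#1\|}
\def\bra#1{\langle#1\rangle}
\def\wh#1{\widehat{#1}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Sol}{{\mathcal S}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\px}{\partial_x}
\newcommand{\pt}{\partial_t}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[The periodic modified Kawahara equation]{An elementary proof of well-posedness for the periodic modified Kawahara equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

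\begin{document}

\begin{abstract}
We give a short proof of Kwak's theorem that the modified Kawahara equation on $\T$ is locally well-posed in $H^s(\T)$, $0\le s<\frac12$, and \emph{globally well-posed} in $L^2(\T)$. The proof rests on one normal form identity and one trilinear estimate, which is a single application of the Cauchy--Schwarz inequality. It uses no $X^{s,b}$ spaces, rescaling, dyadic decomposition or theory of smooth solutions. It yields global solutions for all $0\le s<\frac12$ and uniqueness among all weak solutions in $L^\infty_tL^2_x\cap L^3_{t,x}$. In particular, the range of \emph{unconditional uniqueness} extends from $s>\frac12$ to $s\ge\frac16$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Setting}
When the Bond number is close to $\frac13$, the third-order dispersion of long capillary-gravity waves nearly vanishes and a fifth-order term has to be retained. This leads to the Kawahara equation \cite{Hasimoto,Kawahara}. We study its cubic counterpart, the modified Kawahara equation
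\begin{equation}\label{eq:mK}
\begin{cases}
\pt v-\px^5v+\beta\px^3v+\gamma\px v-\frac{\mu}{3}\px(v^3)=0,\\
v(0)=v_0\in H^s(\T),
\end{cases}
\qquad (t,x)\in[0,T]\times\T.
\end{equation}
Here $\T=\R/2\pi\Z$, $\beta,\gamma\in\R$ and $\mu=\pm1$. Data and solutions are real-valued. The only conserved quantity we use is the $L^2$ norm.

\subsection{Resonances in the periodic problem}
On $\T$, the equation for the Fourier coefficient $\wh v(n)$ contains the resonant terms
\[
i\mu n\norm{v}_{L^2}^2\wh v(n)\qquad\text{and}\qquad -i\mu n|\wh v(n)|^2\wh v(n),
\]
on which dispersion has no effect. A translation in $x$ removes the first. The second rotates $\wh v(n)$ at the speed $n|\wh v(n)|^2$, which need not be bounded in $n$ when $s<\frac12$. To compare two solutions one must therefore control the difference of their amplitudes with a gain of a full derivative. A second difficulty is that $v^3$ is not defined for a general $v\in L^2(\T)$, so some space-time integrability has to be proved.

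\subsection{Main results}
Let $S(t)$ be the Fourier multiplier with symbol $e^{itp(n)}$, where
\[
p(n)=n^5+\beta n^3-\gamma n.
\]
Apart from boundedness in $L^2$, we ask of a solution only that $v^3$ be integrable.

\begin{definition}[Solution]\label{def:sol}
A solution of \eqref{eq:mK} on $[0,T]$ is a real-valued function $v\in L^\infty(0,T;L^2(\T))\cap L^3((0,T)\times\T)$ such that, for all $t\in[0,T]$,
\begin{equation}\label{eq:Duhamel}
v(t)=S(t)v_0+\frac\mu3\int_0^tS(t-t')\px\big(v(t')^3\big)\,dt'\qquad\text{in }H^{-2}(\T).
\end{equation}
\end{definition}

The integral converges because $L^1(\T)\subset H^{-1}(\T)$. Testing against $\chi(t)e^{-inx}$ shows that a distributional solution of \eqref{eq:mK} in this class satisfies \eqref{eq:Duhamel} after a modification on a null set of times.

\begin{theorem}\label{thm:main}
Let $0\le s<\frac12$, and let $T>0$ be arbitrary.
\begin{enumerate}
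\item \emph{(Existence)} For every $v_0\in H^s(\T)$, the problem \eqref{eq:mK} has a solution
\[
v\in C([0,T];H^s(\T))\cap L^4((0,T)\times\T),
\]
and $\norm{v(t)}_{L^2}=\norm{v_0}_{L^2}$ for all $t\in[0,T]$.
\item \emph{(Uniqueness)} There is no other solution with datum $v_0$ in the sense of Definition \ref{def:sol}.
\item \emph{(Continuous dependence)} The map $v_0\mapsto v$ is continuous from $H^s(\T)$ to $C([0,T];H^s(\T))$.
\end{enumerate}
\end{theorem}

Negative times are covered by the symmetry $v(t,x)\mapsto v(-t,-x)$. Part (2) and the embedding $H^{1/6}(\T)\subset L^3(\T)$ give at once the following statement.

\begin{corollary}\label{cor:UU}
If $s\ge\frac16$, then \eqref{eq:mK} has at most one distributional solution in $L^\infty(0,T;H^s(\T))$.
\end{corollary}

\begin{remark}
Local well-posedness for $0\le s<\frac12$ and global well-posedness for $s=0$ are due to Kwak \cite[Theorems 1.2 and 1.3]{Kwak}. Theorem \ref{thm:main} contains both results. Uniqueness in \cite{Kwak} holds in a space of $X^{s,b}$ type that depends on the datum and is shown there to embed in $L^4_{t,x}$, so part (2) covers that class. Unconditional uniqueness is proved in \cite[Theorem 1.5]{Kwak} for $s>\frac12$. We do not revisit the existence theory for $s\ge\frac12$ or the failure of uniform continuity for $s<\frac12$, which are also treated in \cite{Kwak}.
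\end{remark}

\subsection{About the proof of Theorem \ref{thm:main}}
The proof in \cite{Kwak} puts the phase $tn|\wh v_0(n)|^2$ into the linear flow and rescales the torus to obtain an $L^4$ Strichartz estimate for that flow. It then proves a trilinear $X^{s,b}$ estimate in five frequency regimes. Smoothing estimates for one solution and for a difference of two follow from a further case analysis of quartic and sextic interactions.

We replace these steps by Lemma \ref{lem:tri}. It says that division by the resonance function gains three derivatives at each output frequency, \emph{even if one of the three inputs merely has bounded Fourier coefficients}. That input can be $v^3\in L^1(\T)$. Hence the nonlinearity never has to be expanded a second time, and no higher-order resonances appear. The lemma is used in two ways.

First, differentiating a bounded quartic functional in time gives
\[
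\int_0^T\norm{v}_{L^4}^4\,dt\lesssim1+\int_0^T\norm{v}_{L^3}^3\,dt.
\]
The last integral is controlled by the square root of the first, so the estimate closes for data and times of any size.

Second, a bi-Lipschitz change of variables $\wh v(n)\mapsto z_n=\wh v(n)+O(\bra n^{-2})$ turns \eqref{eq:mK} into
\[
\pt z_n=i\big(p(n)+\mu n\norm v_{L^2}^2-\mu n|z_n|^2\big)z_n+R_n(v),
\]
where $R_n$ and its differences are of size $\bra n^{-1}$. The large terms do not affect $|z_n|$, so amplitudes gain a full derivative. For one solution this gives compactness in $H^s$, $s<\frac12$. For two solutions it compensates the factor $n$ in the phase, and Gronwall's inequality gives uniqueness.

\subsection{About the literature}
On the line, local well-posedness of \eqref{eq:mK} for $s\ge-\frac14$ was proved by Chen, Li, Miao and Wu \cite{CLMW}. On the torus, the closest work is \cite{Kwak}, and we know of no other earlier proof of its main theorem.

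Several ideas used below come from the periodic KdV and modified KdV equations. The separation of the resonant terms goes back to Bourgain \cite{Bourgain}. Takaoka and Tsutsumi \cite{TT} discovered, by integrating by parts in time, that $|\wh v(t,n)|^2-|\wh v_0(n)|^2$ gains regularity. The scheme of combining compactness with an estimate for two solutions with the same datum is also theirs; see further \cite{NTT,MPV,OW,Kwak}. Normal forms as a substitute for $X^{s,b}$ spaces were developed by Babin, Ilyin and Titi \cite{BIT} and by Kwon and Oh \cite{KO}. We borrow from them the device of leaving low frequencies untransformed, and from \cite{KO} the form of the translation in Section \ref{sec:diff}.

Guo, Kwon and Oh \cite{GKO} reached $H^{1/6}(\T)$ in the uniqueness problem for the cubic Schr\"odinger equation by an infinite sequence of normal forms, which they justified by bounding the Fourier coefficients of the nonlinearity through the $L^3$ norm. A Cauchy--Schwarz argument with two factors of the resonance function occurs in the proof of \cite[Proposition 4.1]{Kwak}, for the sextic term with comparable frequencies. Lemma \ref{lem:L4} combines the Fourier expansion of the $L^4$ norm, as in Zygmund \cite{Zygmund}, with the differentiation of a quartic functional, familiar from interaction Morawetz estimates such as \cite{PV}.

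Our contribution is the observation that one estimate covers all frequency configurations and supplies both the $L^4$ bound and the smoothing. No result of the papers above is used in the proof.

\subsection*{Organization of this paper}
Section \ref{sec:pre} sets up the equation and its truncations in Fourier variables. Section \ref{sec:tri} contains the trilinear estimate and the $L^4$ bound. Section \ref{sec:smooth} derives the normal form and applies it to one and to two solutions. Theorem \ref{thm:main} is proved in Section \ref{sec:global}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
We give $\T$ the measure $dx/2\pi$ and write $\norm{\cdot}_q$ for the norm of $L^q(\T)$. Thus
\[
\wh f(n)=\frac1{2\pi}\int_0^{2\pi}e^{-inx}f(x)\,dx,\qquad
\norm{\wh f}_{\ell^\infty}\le\norm f_1\le\norm f_2=\norm{\wh f}_{\ell^2}.
\]
We set $\bra n=(1+n^2)^{1/2}$ and $\norm f_{H^s}=\norm{\bra n^s\wh f}_{\ell^2}$. The projection onto the frequencies $|n|\le N$ is denoted by $P_N$, and $P_\infty$ is the identity. We often use the following case of the Cauchy--Schwarz inequality, on $\T$ and on $(0,T)\times\T$:
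\begin{equation}\label{eq:Holder}
\norm f_{L^3}^3\le\norm f_{L^2}\norm f_{L^4}^2.
\end{equation}

Fix $T>0$, a number $A>0$ that will bound all $L^2$ norms, and the integer
\begin{equation}\label{eq:K}
K=\big\lceil1+2|\beta|+12A^2\big\rceil.
\end{equation}
The constants implicit in $\lesssim$ and $O(\cdot)$ depend only on $A$, $T$ and $\beta$.

\subsection{Setting}
We treat \eqref{eq:mK} and its Galerkin truncations together. For $N\in\mathbb N\cup\{\infty\}$, let $\Sol_N$ be the set of real-valued $v\in L^3((0,T)\times\T)$ such that $v(t)=P_Nv(t)$ and $\norm{v(t)}_2\le A$ for all $t\in[0,T]$, and whose Fourier coefficients are absolutely continuous and satisfy
\begin{equation}\label{eq:Fourier}
\big(\pt-ip(n)\big)\wh v(n)=in\wh F(n),\qquad F=\frac\mu3P_N(v^3).
\end{equation}
Differential equations are understood for almost every $t$. Note that
\begin{equation}\label{eq:F}
\norm{\wh F}_{\ell^\infty}\le\norm v_3^3\in L^1(0,T).
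\end{equation}
For $N=\infty$, \eqref{eq:Fourier} is the differential form of \eqref{eq:Duhamel}. So the elements of $\Sol_\infty$ are solutions, and every solution lies in $\Sol_\infty$ once $A\ge\norm v_{L^\infty L^2}$. (The bound $\norm{v(t)}_2\le A$ holds for every $t$ because the Fourier coefficients are continuous.)

For real-valued $f\in L^3(\T)$, define $Q_n(f)$ by
\begin{equation}\label{eq:Q}
\wh{f^3}(n)=3\big(\norm f_2^2-|\wh f(n)|^2\big)\wh f(n)+Q_n(f),
\end{equation}
and let
\[
\N_n=\big\{(n_1,n_2,n_3)\in\Z^3:\ n_1+n_2+n_3=n,\ \ n_j\ne n\text{ for }j=1,2,3\big\}.
\]
If $f$ is a trigonometric polynomial and $n\ne0$, then
\begin{equation}\label{eq:Qsum}
Q_n(f)=\sum_{\N_n}\wh f(n_1)\wh f(n_2)\wh f(n_3).
\end{equation}
Indeed, in the convolution sum for $\wh{f^3}(n)$, each of the three sets $\{n_j=n\}$ contributes $\norm f_2^2\wh f(n)$, each intersection of two contributes $|\wh f(n)|^2\wh f(n)$, and the intersection of all three is empty.

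On $\N_n$ we use the nonzero integers
\[
k_1=n_2+n_3,\qquad k_2=n_3+n_1,\qquad k_3=n_1+n_2.
\]
Since $k_j=n-n_j$, any two of them determine the point of $\N_n$, and
\begin{equation}\label{eq:k}
|k|^2:=k_1^2+k_2^2+k_3^2=n^2+n_1^2+n_2^2+n_3^2.
\end{equation}
The identities $n^3-\sum n_j^3=3k_1k_2k_3$ and $n^5-\sum n_j^5=\frac52k_1k_2k_3|k|^2$ give the resonance function
\[
H:=p(n)-p(n_1)-p(n_2)-p(n_3)=k_1k_2k_3\Big(\frac52|k|^2+3\beta\Big).
\]
If $|n|>K$, then $|k|^2\ge n^2\ge2|\beta|$, and therefore
\begin{equation}\label{eq:H}
|H|\ge|k_1k_2k_3|\,|k|^2\ge|k_1k_2k_3|\,n^2.
\end{equation}

\section{Trilinear and $L^4$ estimates}\label{sec:tri}

For $|n|>K$, define the symmetric trilinear form
\[
B_n(f,g,h)=\sum_{\N_n}\frac{\wh f(n_1)\wh g(n_2)\wh h(n_3)}{H},\qquad B_n(f)=B_n(f,f,f).
\]

\begin{lemma}[Trilinear estimate]\label{lem:tri}
Let $|n|>K$, $\wh f\in\ell^\infty$ and $g,h\in L^2(\T)$. Then the series $B_n(f,g,h)$ and $B_n(\px f,g,h)$ converge absolutely, and
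\[
\max\big(|nB_n(f,g,h)|,\ |B_n(\px f,g,h)|\big)\le\frac6{n^2}\norm{\wh f}_{\ell^\infty}\norm g_2\norm h_2.
\]
\end{lemma}

\begin{proof}
Put $m=|k|/|k_1k_2k_3|$. By \eqref{eq:k} and \eqref{eq:H}, both $|n|/|H|$ and $|n_1|/|H|$ are at most $m/n^2$. Since any two of the $k_j$ determine the point of $\N_n$,
\[
\sum_{\N_n}m^2=\sum_{\N_n}\Big(\frac1{k_2^2k_3^2}+\frac1{k_3^2k_1^2}+\frac1{k_1^2k_2^2}\Big)\le3\Big(\frac{\pi^2}3\Big)^2<36.
\]
The Cauchy--Schwarz inequality gives $\sum_{\N_n}m\,|\wh g(n_2)||\wh h(n_3)|\le6\norm g_2\norm h_2$, and the lemma follows.
\end{proof}

We next record the normal form identity. Let $v\in\Sol_N$, let $F$ be as in \eqref{eq:Fourier}, and put $w=P_Mv$ and $G=P_MF$ with $M<\infty$. Then $(\pt-ip(n))\wh w(n)=in\wh G(n)$ for all $n$, and $B_n(w)$ is a finite sum. The product rule and \eqref{eq:Qsum} give
\begin{equation}\label{eq:identity}
\big(\pt-ip(n)\big)B_n(w)=-iQ_n(w)+3B_n(\px G,w,w),\qquad|n|>K.
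\end{equation}

\begin{lemma}[$L^4$ estimate]\label{lem:L4}
For every $N\in\mathbb N\cup\{\infty\}$ and $v\in\Sol_N$, we have $\int_0^T\norm v_4^4\,dt\lesssim1$.
\end{lemma}

\begin{proof}
With $w$ and $G$ as above, consider the finite sums
\[
I(t)=\sum_{|n|>K}B_n(w)\overline{\wh w(n)},\qquad J(t)=\sum_{|n|>K}Q_n(w)\overline{\wh w(n)}.
\]
Lemma \ref{lem:tri} gives $|I(t)|\lesssim\sum_{n\ne0}|n|^{-3}\lesssim1$. By \eqref{eq:identity},
\[
I'=-iJ+\sum_{|n|>K}\Big(3B_n(\px G,w,w)\overline{\wh w(n)}-inB_n(w)\overline{\wh G(n)}\Big).
\]
By Lemma \ref{lem:tri} and \eqref{eq:F}, the $n$-th summand is $O(n^{-2}\norm v_3^3)$. Integration in time yields
\begin{equation}\label{eq:J}
\Big|\int_0^TJ\,dt\Big|\lesssim1+\int_0^T\norm v_3^3\,dt.
\end{equation}
On the other hand, Parseval's identity and \eqref{eq:Q} give
\[
\norm w_4^4=\sum_{|n|\le K}\wh{w^3}(n)\overline{\wh w(n)}+3\sum_{|n|>K}\big(\norm w_2^2-|\wh w(n)|^2\big)|\wh w(n)|^2+J.
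\]
By \eqref{eq:Holder}, the first term has modulus at most $(2K+1)A^2\norm w_4^2\le\frac12\norm w_4^4+O(1)$. The second is at most $3A^4$. Hence $\int_0^T\norm w_4^4\,dt$ is also bounded by a constant times the right side of \eqref{eq:J}, uniformly in $M$.

As $M\to\infty$, $P_Mv\to v$ in $L^2_{t,x}$, and so almost everywhere along a subsequence. By Fatou's lemma,
\[
X:=\int_0^T\norm v_4^4\,dt\lesssim1+\int_0^T\norm v_3^3\,dt<\infty.
\]
Now \eqref{eq:Holder} gives $X\lesssim1+X^{1/2}$, and thus $X\lesssim1$.
\end{proof}

\section{Smoothing effect}\label{sec:smooth}

\subsection{Normal form}
Fix $N\in\mathbb N\cup\{\infty\}$. For real-valued $f\in L^2(\T)$, set
\[
Z_n(f)=\wh f(n)+b_n(f),\qquad
b_n(f)=\begin{cases}0,&|n|\le K,\\[2pt] \frac{\mu n}3B_n(f),&|n|>K.\end{cases}
\]
If $\norm f_2,\norm g_2\le A$, then Lemma \ref{lem:tri} and trilinearity give, for $|n|>K$,
\begin{equation}\label{eq:b}
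|b_n(f)|\le\frac{2A^3}{n^2},\qquad|b_n(f)-b_n(g)|\le\frac{6A^2}{n^2}\norm{f-g}_2.
\end{equation}
Since $\sum_{|n|>K}n^{-4}\le K^{-2}$ and $6A^2/K\le\frac12$ by \eqref{eq:K}, the map $Z=(Z_n)_{n\in\Z}$ satisfies
\begin{equation}\label{eq:biLip}
\tfrac12\norm{f-g}_2\le\norm{Z(f)-Z(g)}_{\ell^2}\le\tfrac32\norm{f-g}_2.
\end{equation}
For real-valued $f\in L^4(\T)$, define $R_n(f)=\frac{i\mu n}3Q_n(f)$ if $|n|\le K$, and otherwise
\begin{equation}\label{eq:R}
R_n(f)=\frac n3B_n\big(\px P_N(f^3),f,f\big)+i\mu nE_n(f),
\end{equation}
where
\[
E_n(f)=|Z_n(f)|^2Z_n(f)-|\wh f(n)|^2\wh f(n)-\norm f_2^2\,b_n(f).
\]

\begin{proposition}\label{prop:NF}
Let $v\in\Sol_N$ and $|n|\le N$. Then $z_n(t)=Z_n(v(t))$ is absolutely continuous, and
\begin{equation}\label{eq:NF}
\pt z_n=i\big(p(n)+\mu n\norm v_2^2-\mu n|z_n|^2\big)z_n+R_n(v).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:Fourier} and \eqref{eq:Q},
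\begin{equation}\label{eq:split}
\big(\pt-ip(n)\big)\wh v(n)=i\mu n\big(\norm v_2^2-|\wh v(n)|^2\big)\wh v(n)+\frac{i\mu n}3Q_n(v).
\end{equation}
For $|n|\le K$ this is \eqref{eq:NF}.

For $|n|>K$, integrate \eqref{eq:identity} over $[0,t]$ and let $M\to\infty$. By the absolute convergence in Lemma \ref{lem:tri}, $B_n(w)\to B_n(v)$ at every time and $B_n(\px G,w,w)\to B_n(\px F,v,v)$ at almost every time. These quantities are $O(1)$ and $O(\norm v_3^3)$ respectively, so their time integrals converge by dominated convergence. The proof of Lemma \ref{lem:L4} shows that $P_Mv$ is bounded in $L^4_{t,x}$. By \eqref{eq:Holder} it converges to $v$ in $L^3_{t,x}$, and hence $Q_n(w)\to Q_n(v)$ in $L^1(0,T)$ by \eqref{eq:Q}. Therefore $B_n(v)$ is absolutely continuous, and \eqref{eq:identity} holds with $(v,F)$ in place of $(w,G)$.

Multiply this identity by $\mu n/3$ and add it to \eqref{eq:split}. The terms with $Q_n(v)$ cancel. As $\mu^2=1$, we obtain
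\[
\big(\pt-ip(n)\big)z_n=i\mu n\big(\norm v_2^2-|\wh v(n)|^2\big)\wh v(n)+\frac n3B_n\big(\px P_N(v^3),v,v\big).
\]
This is \eqref{eq:NF}, because $(\norm v_2^2-|\wh v(n)|^2)\wh v(n)=(\norm v_2^2-|z_n|^2)z_n+E_n(v)$.
\end{proof}

\begin{lemma}[Remainder estimate]\label{lem:R}
Let $f,g\in L^4(\T)$ be real-valued with $\norm f_2,\norm g_2\le A$. Then, for all $n\in\Z$,
\begin{equation}\label{eq:RLip}
\bra n|R_n(f)-R_n(g)|\lesssim\big(1+\norm f_4^2+\norm g_4^2\big)\norm{f-g}_2.
\end{equation}
In particular, taking $g=0$,
\begin{equation}\label{eq:Rbound}
\bra n|R_n(f)|\lesssim1+\norm f_4^2.
\end{equation}
\end{lemma}

\begin{proof}
From $|f^3-g^3|\le\frac32(f^2+g^2)|f-g|$ we get
\begin{equation}\label{eq:cubes}
\norm{f^3-g^3}_1\le\tfrac32\big(\norm f_4^2+\norm g_4^2\big)\norm{f-g}_2.
\end{equation}
By \eqref{eq:Q}, $|Q_n(f)-Q_n(g)|\lesssim\norm{f^3-g^3}_1+\norm{f-g}_2$. This settles the case $|n|\le K$.

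Let $|n|>K$. The difference of the $B_n$ terms in \eqref{eq:R} is $n/3$ times
\[
B_n\big(\px P_N(f^3-g^3),f,f\big)+B_n\big(\px P_N(g^3),f-g,f+g\big).
\]
By Lemma \ref{lem:tri}, this sum is $O\big(n^{-2}(\norm{f^3-g^3}_1+\norm g_3^3\norm{f-g}_2)\big)$, which suffices by \eqref{eq:cubes} and \eqref{eq:Holder}. Finally, $E_n(f)$ is a fixed polynomial in $\norm f_2^2$, $\wh f(n)$, $b_n(f)$ and their conjugates, and each of its monomials contains $b_n(f)$ or $\overline{b_n(f)}$. On the ball $\norm f_2\le A$, every factor has size and Lipschitz constant $O(1)$, and for $b_n$ both are $O(n^{-2})$ by \eqref{eq:b}. Hence $|E_n(f)-E_n(g)|\lesssim n^{-2}\norm{f-g}_2$.
\end{proof}

\subsection{A priori bound}
If $\omega,r\in L^1(0,T)$ and $\omega$ is real, an integrating factor shows that
\begin{equation}\label{eq:ODE}
\pt z=i\omega z+r\quad\Longrightarrow\quad\big||z(t)|-|z(0)|\big|\le\int_0^t|r|\,dt'.
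\end{equation}

\begin{corollary}\label{cor:amp}
For every $N\in\mathbb N\cup\{\infty\}$, $v\in\Sol_N$, $n\in\Z$ and $t\in[0,T]$,
\[
\big||\wh v(t,n)|-|\wh v(0,n)|\big|\lesssim\bra n^{-1}.
\]
\end{corollary}

\begin{proof}
The left side vanishes if $|n|>N$. Otherwise, apply \eqref{eq:ODE} to \eqref{eq:NF}. By \eqref{eq:Rbound} and Lemma \ref{lem:L4},
\[
\big||z_n(t)|-|z_n(0)|\big|\lesssim\bra n^{-1}\int_0^T\big(1+\norm v_4^2\big)\,dt'\lesssim\bra n^{-1}.
\]
It remains to note that $|z_n-\wh v(n)|\lesssim\bra n^{-2}$ by \eqref{eq:b}.
\end{proof}

\subsection{Difference of two solutions}\label{sec:diff}
In the next statement the solutions are not assumed to conserve the $L^2$ norm.

\begin{proposition}\label{prop:unique}
If $v,\tilde v\in\Sol_\infty$ and $v(0)=\tilde v(0)$, then $v=\tilde v$.
\end{proposition}

\begin{proof}
Set
\[
u(t,x)=v\big(t,x-y(t)\big),\qquad y(t)=\mu\int_0^t\norm{v(t')}_2^2\,dt',\qquad a_n=Z_n(u),
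\]
and define $\tilde u$, $\tilde y$, $\tilde a_n$ from $\tilde v$ in the same way. Replacing $f$ by $f(\cdot-y)$ preserves every $L^q$ norm and multiplies both $Z_n(f)$ and $R_n(f)$ by $e^{-iny}$. Thus \eqref{eq:NF} becomes
\begin{equation}\label{eq:a}
\pt a_n=i\big(p(n)-\mu n|a_n|^2\big)a_n+R_n(u),
\end{equation}
and likewise for $\tilde a_n$. We have $a(0)=\tilde a(0)$, and $\norm a_{\ell^2},\norm{\tilde a}_{\ell^2}\le\frac32A$ by \eqref{eq:biLip}. Put
\[
\rho=1+\norm u_4^2+\norm{\tilde u}_4^2,\qquad D(t)=\int_0^t\rho\,\norm{u-\tilde u}_2\,dt'.
\]
By Lemma \ref{lem:L4}, $\rho\in L^1(0,T)$.

We first compare the amplitudes. By \eqref{eq:a}, $\pt|a_n|^2=2\operatorname{Re}\big(\overline{a_n}R_n(u)\big)$. Using \eqref{eq:biLip} and Lemma \ref{lem:R}, we find
\begin{equation}\label{eq:ampdiff}
|n|\,\big||a_n(t)|^2-|\tilde a_n(t)|^2\big|
\le2|n|\int_0^t\Big(|a_n-\tilde a_n||R_n(u)|+|\tilde a_n||R_n(u)-R_n(\tilde u)|\Big)dt'\lesssim D(t).
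\end{equation}
Next, subtracting the two copies of \eqref{eq:a} gives
\[
\pt(a_n-\tilde a_n)=i\big(p(n)-\mu n|a_n|^2\big)(a_n-\tilde a_n)-i\mu n\big(|a_n|^2-|\tilde a_n|^2\big)\tilde a_n+R_n(u)-R_n(\tilde u).
\]
Since $D$ is nondecreasing, \eqref{eq:ODE}, \eqref{eq:ampdiff} and \eqref{eq:RLip} imply
\[
|a_n(t)-\tilde a_n(t)|\lesssim D(t)\Big(\int_0^T|\tilde a_n|\,dt'+\bra n^{-1}\Big).
\]
By Minkowski's inequality, the sequence in parentheses has $\ell^2$ norm $O(1)$. So \eqref{eq:biLip} yields
\[
\norm{u(t)-\tilde u(t)}_2\lesssim D(t)=\int_0^t\rho\,\norm{u-\tilde u}_2\,dt',
\]
and $u=\tilde u$ by Gronwall's inequality. It follows that $\norm{v(t)}_2=\norm{\tilde v(t)}_2$ for all $t$. Hence $y=\tilde y$ and $v=\tilde v$.
\end{proof}

\section{Global well-posedness: Proof of Theorem \ref{thm:main}}\label{sec:global}

Fix $0\le s<\frac12$. Existence and continuous dependence both follow from the next lemma, in which $N_j=\infty$ is allowed.

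\begin{lemma}[Compactness]\label{lem:compact}
Let $N_j\to\infty$ and $v_j\in\Sol_{N_j}$, $j\ge1$, with $v_j(0)\in H^s$ and $v_j(0)\to v_0$ in $H^s$. Then a subsequence of $(v_j)$ converges in $C([0,T];H^s)$ to some $v\in\Sol_\infty$ with $v(0)=v_0$.
\end{lemma}

\begin{proof}
Corollary \ref{cor:amp} gives
\begin{equation}\label{eq:tail}
\sup_{j,t}\norm{(1-P_M)v_j(t)}_{H^s}\lesssim\sup_j\norm{(1-P_M)v_j(0)}_{H^s}+\Big(\sum_{|n|>M}\bra n^{2s-2}\Big)^{1/2}.
\end{equation}
The right side tends to zero as $M\to\infty$, because $(v_j(0))$ converges in $H^s$ and $s<\frac12$. In particular $v_j\in C([0,T];H^s)$, as a uniform limit of the continuous functions $P_Mv_j$.

By \eqref{eq:Fourier}, \eqref{eq:F} and \eqref{eq:Holder},
\[
|\pt\wh v_j(n)|\le A|p(n)|+A|n|\norm{v_j}_4^2.
\]
For fixed $n$, the right side is bounded in $L^2(0,T)$ by Lemma \ref{lem:L4}. The functions $\wh v_j(\cdot,n)$ are therefore equicontinuous, and they are bounded by $A$. By the Arzel\`a--Ascoli theorem and a diagonal argument, there is a subsequence along which each Fourier coefficient converges uniformly on $[0,T]$. By \eqref{eq:tail}, this subsequence converges in $C([0,T];H^s)$. Its limit $v$ is real-valued, with $v(0)=v_0$ and $\norm{v(t)}_2\le A$.

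Lemma \ref{lem:L4} and \eqref{eq:Holder} show that the subsequence is also Cauchy in $L^3_{t,x}$. Hence $v\in L^3_{t,x}$ and $v_j^3\to v^3$ in $L^1_{t,x}$ along it. For fixed $n$ we have $N_j\ge|n|$ when $j$ is large. We may thus pass to the limit in the time integral of \eqref{eq:Fourier}, and we conclude that $v\in\Sol_\infty$.
\end{proof}

\subsection{Existence}
Let $v_0\in H^s(\T)$ and choose $A>\norm{v_0}_2$. For finite $N\ge1$, \eqref{eq:Fourier} is an ordinary differential equation with a polynomial vector field on the space of real trigonometric polynomials of degree at most $N$. Let $v_N$ be its solution with datum $P_Nv_0$. Since $p$ is real and $v_N=P_Nv_N$,
\[
\frac d{dt}\norm{v_N}_2^2=\frac{2\mu}3\int_\T v_N\,\px(v_N^3)\,\frac{dx}{2\pi}=0.
\]
So $v_N$ exists for all times and belongs to $\Sol_N$. Lemma \ref{lem:compact} provides a solution $v\in C([0,T];H^s)$ with datum $v_0$. It satisfies $\norm{v(t)}_2=\lim_N\norm{P_Nv_0}_2=\norm{v_0}_2$, and it lies in $L^4_{t,x}$ by Lemma \ref{lem:L4}. This proves part (1).

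\subsection{Uniqueness and continuity of the flow map}
Any two solutions in the sense of Definition \ref{def:sol} belong to $\Sol_\infty$ when $A$ is large enough. Part (2) is therefore Proposition \ref{prop:unique}.

Finally, let $v_{0,j}\to v_0$ in $H^s$, and let $v_j$ and $v$ be the corresponding solutions. Choose $A>\sup_j\norm{v_{0,j}}_2$. By conservation of the $L^2$ norm, every $v_j$ lies in $\Sol_\infty$. By Lemma \ref{lem:compact} with $N_j=\infty$, each subsequence of $(v_j)$ has a further subsequence that converges in $C([0,T];H^s)$ to a solution with datum $v_0$. By part (2), that solution is $v$. Hence the whole sequence converges to $v$, which proves part (3). \qed

\end{document}
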